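\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{{\mathcal M}_{\xi}}
\newcommand{\U}{{\mathcal U}_{\xi}}
\newcommand{\W}{{\mathcal W}_{\xi}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Inversion for generalised Picard bundles]{A short proof of the
inversion and deformation theorems for generalised Picard bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
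Let $X$ be a smooth projective curve of genus $g\ge2$, and let $\M$
parametrise the stable bundles on $X$ of rank $n\ge2$ and determinant
$\xi$, with $\deg\xi$ prime to $n$. Biswas, Brambila-Paz and Newstead
showed that, outside some cases of low genus, a semistable bundle $E$
of large slope on $X$ can be reconstructed from its generalised Picard
bundle $\W(E)$ on $\M$, and that the two bundles have the same
infinitesimal deformations. We deduce both theorems from one vanishing
statement: on the moduli stack, the bundle of kernels with a simple
pole and scalar residue along the diagonal has no cohomology. This in
turn comes down to the fact that $\cO(-1)$ has no cohomology on
$\PP^{n-1}$. The argument gives the inversion formula for
$(n-1)(g-1)\ge2$ and the deformation theorem for $(n-1)(g-1)\ge3$.
Both ranges strictly contain the original one.
\end{abstract}

\maketitle

\section{Introduction}

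Let $X$ be a smooth connected complex projective curve of genus
$g\ge2$, with canonical bundle $K_X$. Pushing a Poincar\'e line bundle
of large degree down to the Jacobian of $X$ produces the classical
Picard bundle, whose deformations were determined by G.~Kempf
\cite{ke} and S.~Mukai \cite{mu}. The corresponding problem in higher
rank was solved by I.~Biswas, L.~Brambila-Paz and P.~E.~Newstead
\cite{bbn}. The purpose of this note is to give a simpler proof of
their two main theorems.

Choose $n\ge2$ and a line bundle $\xi$ on $X$ whose degree $d$ is prime
to $n$. Write $\M$ for the moduli space of stable bundles of rank $n$
and determinant $\xi$, and $\U$ for any universal bundle on
$X\times\M$. Put
$$m:=(n-1)(g-1).$$
We consider vector bundles $E$ on $X$ such that
\begin{equation}\label{van}
H^1(X,\,F\otimes E)=0\quad\text{for all }F\in\M .
\end{equation}
For such an $E$, the sheaf
$$\W(E):=p_{\M*}(\U\otimes p_X^*E)$$
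is locally free; it is the {\em generalised Picard bundle} of $E$. In
\cite{bbn}, $E$ is taken to be semistable of rank $n_0$ and degree
$d_0$, with
\begin{equation}\label{deg}
nd_0+n_0d>nn_0(2g-2).
\end{equation}
This implies \eqref{van}. Indeed, $H^1(X,F\otimes E)$ is dual to
$\operatorname{Hom}(F,E^*\otimes K_X)$, and \eqref{deg} says that $F$
has larger slope than $E^*\otimes K_X$.

The first theorem reconstructs $E$ from $\W(E)$.

\medskip{\bf Theorem \ref{inv}.}
{\em Let $m\ge2$. For bundles $E$ satisfying \eqref{van}, there is an
isomorphism, functorial in $E$,
$$E\cong R^1p_{X*}(p_{\M}^*\W(E)\otimes\U^*\otimes p_X^*K_X).$$}

The second compares their deformations.

\medskip{\bf Theorem \ref{def}.}
{\em Let $m\ge3$ and let $E$ satisfy \eqref{van}. There is a canonical
isomorphism
$$H^1(\M,\,\End\W(E))\cong H^1(X,\,\End E).$$
When $E$ is simple of rank $n_0$, these spaces have dimension
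$n_0^2(g-1)+1$.}

\medskip
In \cite[Theorems 5.1 and 6.3]{bbn} these results are proved for
$g\ge3$, with $n\ge4$ if $g=3$ and $n\ge3$ if $g=4$. In all those cases
$m\ge4$, so the statements above contain the original ones.

The proof in \cite{bbn} has two stages. In the first, a Hecke
transformation shows that the direct image in the inversion formula is
locally free of the right rank. The transformation is only a rational
map between moduli spaces, so this requires $(0,1)$-stability and two
codimension estimates. In the second, the direct image is identified by
a separate analysis along the diagonal of $X\times X$. This rests on the
theorem of M.~S.~Narasimhan and S.~Ramanan \cite[Theorem 2]{nr} on the
cohomology and deformations of the bundles
${\mathcal U}_x:=\U|_{\{x\}\times\M}$. The stability of these bundles
is also used.

A later route goes through derived categories. Both theorems follow if
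the Fourier--Mukai functor defined by $\U$ is fully faithful. In rank
two this was established by Narasimhan \cite{na} for $g\ge4$, and by
A.~Fonarev and A.~Kuznetsov \cite{fk} for general $X$. P.~Belmans and
S.~Mukhopadhyay \cite{bm} treated $d=1$ and large $g$ by means of the
Bondal--Orlov criterion, Le Potier vanishing and, again, \cite{nr}.
K.-S.~Lee and H.-B.~Moon \cite{lm1} settled all cases, using
wall-crossing for parabolic bundles and derived categories of GIT
quotients; see \cite{lm2} for an approach through Teleman's
Borel--Weil--Bott theory on the moduli stack. Full faithfulness concerns
all cohomological degrees, and we do not reprove it here.

Our proof uses none of these results. We enlarge the family
${\mathcal U}_y\otimes{\mathcal U}_x^*$ by allowing a simple pole with
{\em scalar} residue along $y=x$. On the moduli stack, where the Hecke
correspondence is a projective bundle in both directions, every member
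of the enlarged family is the direct image of a bundle which is a sum of
copies of $\cO(-1)$ along the fibres of the other projection. It
therefore has no cohomology, whether or not $y=x$. The unstable bundles
do not affect cohomology in degrees below $m$, and the inversion
isomorphism then comes from the connecting homomorphism of the residue
sequence.

Several ingredients are borrowed. The Hecke transformation goes back to
\cite{nr}. The use of $\cO(-1)$ along its fibres is the idea of
\cite[Propositions 3.2 and 3.3]{bbn}, the closest antecedent of our
argument; it is also used in \cite{na,bm} for $y\ne x$. V.~Balaji and
Y.~Pandey \cite{bp} use Hecke correspondences between stacks to reprove
and extend the results of \cite{nr}. Kernels with residue the identity
are familiar from the theory of Szeg\H{o} kernels (see D.~Ben-Zvi and
Biswas \cite{bb}), and the duality argument in section 6 is that of
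\cite[\S2]{bbn}. Our contribution is Proposition \ref{key}, which treats
the diagonal and its complement together and so removes the second stage
of \cite{bbn}, along with the theorems on which that stage depends.

Section 2 defines the enlarged family. The vanishing is proved on the
stack in section 3 and carried over to $\M$ in section 4. The two
theorems follow in sections 5 and 6, and section 7 adds a short proof of
local completeness.

\smallskip
{\it Notation and assumptions.} Throughout, $g\ge2$, $n\ge2$ and
$(n,d)=1$. The projections from $X\times S$ are $p_X$ and $p_S$; those
from $X\times S\times X$ are $p_i$ and $p_{ij}$, and we identify
$S\times X$ with $X\times S$. For a bundle $V$ on $X\times S$ and
$x\in X$, we write $V_x$ for its restriction to $\{x\}\times S$ and
$V(x)$ for its twist by this divisor. Besides base change, the Leray
spectral sequence, Riemann--Roch and Serre duality, we use three
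standard facts.

\begin{itemize}
\item[(a)] $\M$ is a smooth connected projective Fano variety
\cite{ra}. Hence $H^i(\M,\cO)=0$ for $i>0$, by Kodaira vanishing.

\item[(b)] For a line bundle $\eta$ on $X$, the bundles $F$ of rank $n$
equipped with an isomorphism $\det F\cong\eta$ form a smooth algebraic
stack $\cB_\eta$ of pure dimension $(n^2-1)(g-1)$. The stable bundles
form an open substack $\cB^s_\xi$ of $\cB_\xi$, and
$\pi:\cB^s_\xi\to\M$ is a $\mu_n$-gerbe. In particular, $\pi^*$
preserves the cohomology of vector bundles. (See \cite{he} for an
introduction to stacks of bundles.)

\item[(c)] Let $j$ be the inclusion of an open subset of a smooth
variety whose complement has codimension at least $m+1$, and let $V$ be
a vector bundle on the variety. Then $j_*j^*V=V$ and $R^ij_*j^*V=0$ for
$0<i<m$ \cite[\S1 and Theorem 3.8]{ha}. These assertions are local in
the smooth topology, so they hold on smooth stacks too. By the Leray
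spectral sequence, $V$ and $j^*V$ then have the same cohomology in
degrees $i<m$.
\end{itemize}

\section{Kernels with Scalar Residue}

Let $S$ be a scheme or an algebraic stack, and let $V$ be a vector
bundle of rank $n$ on $X\times S$. On $X\times S\times X$ put
$$\cH_V:=p_{12}^*V\otimes p_{23}^*V^*\otimes p_3^*K_X.$$
Let $\Delta\subset X\times X$ be the diagonal, and let
$D:=p_{13}^{-1}(\Delta)\cong X\times S$. Since
$\cO(\Delta)|_\Delta\cong K_X^{-1}$, restriction to $D$ is a surjection
$$\cH_V(D)\lra\cH_V(D)|_D\cong\End V$$
with kernel $\cH_V$. We call it the {\em residue}. Define
$\cA_V\subset\cH_V(D)$ to be the inverse image of the scalars
$\cO_D\cdot\Id$, so that there is an exact sequence
\begin{equation}\label{res}
0\lra\cH_V\lra\cA_V\lra\cO_D\lra0 .
\end{equation}
Tensoring $V$ by a line bundle from $S$ does not change this sequence.
For $x,y\in X$, we write $\cA_V^{y,x}$ for the restriction of $\cA_V$ to
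$\{y\}\times S\times\{x\}\cong S$.

Whenever a point $x$ is fixed, we choose a local parameter $t$ at $x$
and trivialise the fibre of $K_X$ at $x$ by $dt$. The residue of a
section $\sigma$ with at most a simple pole along $\{x\}\times S$ then
means $(t\sigma)|_{\{x\}\times S}$.

\begin{lemma}\label{A}
The sheaf $\cA_V$ is locally free, and its formation commutes with base
change in $S$. Its restriction to $X\times S\times\{x\}$ is the sheaf of
sections of $V(x)\otimes p_S^*V_x^*$ whose residue in $\End V_x$ is
scalar.
\end{lemma}

\begin{proof}
By definition, $\cA_V$ is the kernel of a surjection from the vector
bundle $\cH_V(D)$ onto $(\End V)/\cO_D$, which is a vector bundle on the
Cartier divisor $D$. Hence $\cA_V$ is locally free. Since $p_{23}$ maps
$D$ isomorphically onto $S\times X$, the quotient is flat over
$S\times X$. Forming the kernel therefore commutes with any base change
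in $S\times X$, and this gives the other two assertions.
\end{proof}

\section{The Hecke Transformation on the Stack}

Let $\cF$ be the tautological bundle on $X\times\cB_\xi$. Fix $x\in X$
and put $\eta:=\xi(x)$. Let
$$f:\PP\lra\cB_\xi$$
be the projective bundle of lines in $\cF_x$, with tautological line
$L\subset f^*\cF_x$. In this section we omit pullbacks from the
notation, and $\iota$ denotes the inclusion of $\{x\}\times\PP$ in
$X\times\PP$.

On $X\times\PP$, let $\cF'\subset\cF(x)$ be the sheaf of sections whose
residue lies in $L$. Thus we have an exact sequence
\begin{equation}\label{hecke}
0\lra\cF\lra\cF'\lra\iota_*L\lra0 .
\end{equation}
The following description of the Hecke transformation is classical.

\begin{lemma}\label{two}
The sheaf $\cF'$ is a family of vector bundles of determinant $\eta$.
Its classifying morphism $h:\PP\to\cB_\eta$ identifies $\PP$ with the
projective bundle of one-dimensional quotients of the fibre at $x$ of
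the tautological bundle, and identifies $L$ with $\cO_h(1)$.
\end{lemma}

\begin{proof}
Let $F$ be a family of determinant $\xi$ over a scheme $S$, and let
$l\subset F_x$ be a line subbundle. Near a point of $\{x\}\times S$,
choose a frame $e_1,\dots,e_n$ of $F$ such that $e_1$ restricts to a
generator of $l$. The sheaf $F'$ of sections of $F(x)$ with residue in
$l$ then has the frame $t^{-1}e_1,e_2,\dots,e_n$. So $F'$ is locally
free, $\det F'=(\det F)(x)\cong\eta$, and $F'/F\cong l$ is a line bundle
quotient of $F'_x$.

Conversely, let $F'$ be a family of determinant $\eta$ with a line
bundle quotient $F'_x\to Q$. Choose a local frame $e'_1,\dots,e'_n$ of
$F'$ such that $e'_2,\dots,e'_n$ map to zero in $Q$. Then
$F:=\ker(F'\to Q)$ has the frame $te'_1,e'_2,\dots,e'_n$. So $F$ is a
family of determinant $\xi$, and $l:=\ker(F_x\to F'_x)$ is the line
subbundle generated by $te'_1$.

The frames show that these two constructions commute with base change
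and are inverse to each other. Under them the universal quotient $Q$
corresponds to $\cF'/\cF\cong L$.
\end{proof}

We now come to the statement on which the rest of the paper depends.

\begin{propn}\label{key}
For all $x,y\in X$, distinct or not, and all $i\ge0$,
$$H^i(\cB_\xi,\,\cA_{\cF}^{y,x})=0 .$$
\end{propn}

\begin{proof}
We compute the cohomology of $\cF'_y\otimes L^{-1}$ on $\PP$ first
through $f$ and then through $h$.

Tensoring \eqref{hecke} and the inclusion $\cF'\subset\cF(x)$ by
$L^{-1}$ gives a commutative diagram on $X\times\PP$ with exact rows
$$
\begin{array}{ccccccccc}
0&\to&\cF\otimes L^{-1}&\to&\cF'\otimes L^{-1}&\to&
\iota_*\cO_{\PP}&\to&0\\
&&\Big\Vert&&\Big\downarrow&&\Big\downarrow&&\\
0&\to&\cF\otimes L^{-1}&\to&\cF(x)\otimes L^{-1}&\to&
\iota_*(\cF_x\otimes L^{-1})&\to&0.
\end{array}
$$
The right-hand vertical arrow comes from the tautological inclusion
$L\subset\cF_x$. Now $f_*\cO_\PP=\cO$ and $f_*L^{-1}=\cF_x^*$, and
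neither $\cO_\PP$ nor $L^{-1}$ has higher direct images. Hence no term
of the diagram has higher direct images under $\Id_X\times f$, and the
rows remain exact after pushing forward. The lower row becomes the
residue sequence of $\cF(x)\otimes\cF_x^*$, and the right-hand vertical
arrow becomes the inclusion of the scalars in $\End\cF_x$. By Lemma
\ref{A}, it follows that
$$(\Id_X\times f)_*(\cF'\otimes L^{-1})\cong
\cA_{\cF}|_{X\times\cB_\xi\times\{x\}} .$$
Since $\cF'\otimes L^{-1}$ is a vector bundle without higher direct
images, all its direct images commute with restriction to
$\{y\}\times\cB_\xi$. Therefore
\begin{equation}\label{viaf}
H^i(\cB_\xi,\,\cA_{\cF}^{y,x})\cong H^i(\PP,\,\cF'_y\otimes L^{-1}).
\end{equation}

On the other hand, $\cF'_y$ is a pullback under $h$, by the definition
of $h$. By Lemma \ref{two}, $h$ is a $\PP^{n-1}$-bundle and
$L^{-1}=\cO_h(-1)$. As $n\ge2$, the projection formula gives
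$R^ih_*(\cF'_y\otimes L^{-1})=0$ for every $i\ge0$. So the right-hand
side of \eqref{viaf} is zero.
\end{proof}

\section{Passage to the Moduli Space}

To return to $\M$ we need the usual count of unstable bundles, which we
include for completeness.

\begin{lemma}\label{codim}
The complement of $\cB_\xi^s$ in $\cB_\xi$ has codimension at least
$m+1$.
\end{lemma}

\begin{proof}
A bundle $F$ in the complement is an extension of vector bundles
$$0\lra G\lra F\lra G'\lra0,$$
where $G$ has rank $r$ and degree $e$, with $0<r<n$ and $ne\ge rd$.
Since $(n,d)=1$, we have in fact $ne-rd\ge1$.

Fix $r$ and $e$. The pairs $(G,G')$ with an isomorphism
$\det G\otimes\det G'\cong\xi$ form a stack of dimension
$(r^2+(n-r)^2-1)(g-1)$. For each pair, the extensions form a stack of
dimension
$$\dim\operatorname{Ext}^1(G',G)-\dim\operatorname{Hom}(G',G)
=r(n-r)(g-1)-(ne-rd).$$
Adding these, we find that the stack of pairs $G\subset F$ has dimension
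$$\dim\cB_\xi-r(n-r)(g-1)-(ne-rd)\le\dim\cB_\xi-m-1 .$$
Forgetting $G$ is a representable morphism, so the same bound holds for
its image. Finally, only finitely many $(r,e)$ occur over any open
substack of $\cB_\xi$ of finite type.
\end{proof}

From now on we write $\cH$ and $\cA$ for the bundles $\cH_{\U}$ and
$\cA_{\U}$ on $X\times\M\times X$.

\begin{propn}\label{diag}
For $i<m$ we have $R^ip_{13*}\cA=0$ and, canonically,
$$R^ip_{13*}\cH\cong
\begin{cases}\cO_\Delta&\text{if }i=1,\\ 0&\text{if }i\ne1.\end{cases}$$
\end{propn}

\begin{proof}
Stable bundles are simple, so on $X\times\cB_\xi^s$ the bundle $\cF$
differs from the pullback of $\U$ by a line bundle from $\cB^s_\xi$. By
Lemma \ref{A}, the restriction of $\cA_\cF^{y,x}$ to $\cB_\xi^s$ is
therefore $\pi^*\cA^{y,x}$. For $i<m$ and all $x,y\in X$, we obtain
\begin{equation}\label{fibre}
H^i(\M,\,\cA^{y,x})\cong H^i(\cB^s_\xi,\,\cA_\cF^{y,x})
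\cong H^i(\cB_\xi,\,\cA_\cF^{y,x})=0 .
\end{equation}
Here the first step is (b), the second is (c) together with Lemma
\ref{codim}, and the third is Proposition \ref{key}. As $\cA$ is a
vector bundle, the base change theorem gives $R^ip_{13*}\cA=0$ for
$i<m$.

In this range the connecting homomorphism of \eqref{res} is therefore an
isomorphism
$$H^{i-1}(\M,\cO)\otimes\cO_\Delta=R^{i-1}p_{13*}\cO_D
\stackrel{\sim}{\lra}R^ip_{13*}\cH,$$
the left-hand side being zero for $i=0$. It remains to apply (a).
\end{proof}

\begin{rem}
Restricting \eqref{res} to $\{x\}\times\M\times\{x\}$ gives an exact
sequence
$$0\lra(\End{\mathcal U}_x)/\cO\lra\cA^{x,x}\lra\cO\lra0 .$$
So \eqref{fibre} shows that
$H^i(\M,(\End{\mathcal U}_x)/\cO)\cong H^{i-1}(\M,\cO)$ for $i<m$. The
cohomology groups which \cite{bbn} takes from \cite[Theorem 2]{nr} are
thus a by-product of the argument. We shall not need them.
\end{rem}

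\section{The Inversion Formula}

For a bundle $E$ satisfying \eqref{van}, put
$$\cR^i(E):=R^ip_{X*}(p_{\M}^*\W(E)\otimes\U^*\otimes p_X^*K_X).$$

\begin{thm}\label{inv}
Let $m\ge2$. For bundles $E$ satisfying \eqref{van}, there is an
isomorphism $E\cong\cR^1(E)$, functorial in $E$. Moreover $\cR^i(E)=0$
for all $i<m$ with $i\ne1$.
\end{thm}

\begin{proof}
We compute the direct images under $p_3$ of
$$p_1^*E\otimes\cH=p_{12}^*(\U\otimes p_X^*E)\otimes
p_{23}^*(\U^*\otimes p_X^*K_X)$$
in two ways. First factor $p_3$ as $p_X\circ p_{23}$. By flat base
change and the projection formula, the direct image under $p_{23}$ is
$p_{\M}^*\W(E)\otimes\U^*\otimes p_X^*K_X$, and by \eqref{van} there are
no higher direct images. Hence
$$R^ip_{3*}(p_1^*E\otimes\cH)\cong\cR^i(E).$$

Next factor $p_3$ as $q_2\circ p_{13}$, where $q_1,q_2$ are the
projections of $X\times X$. This gives a spectral sequence
$$R^aq_{2*}(q_1^*E\otimes R^bp_{13*}\cH)\Longrightarrow\cR^{a+b}(E).$$
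By Proposition \ref{diag}, every term with $b<m$ vanishes except the one
with $(a,b)=(0,1)$, which is
$$q_{2*}(q_1^*E\otimes\cO_\Delta)=E.$$
The only differential that could affect this term has target in position
$(2,0)$, and so is zero. This determines $\cR^i(E)$ for $i<m$ as stated.
Each step is functorial in $E$.
\end{proof}

\section{Infinitesimal Deformations}

Serre duality turns the inversion formula into a comparison of
cohomology groups.

\begin{propn}\label{ext}
Let $E_1$ and $E_2$ satisfy \eqref{van}. For $0\le i\le m-2$ there is a
canonical isomorphism
$$H^i(\M,\,\W(E_1)\otimes\W(E_2)^*)\cong H^i(X,\,E_1\otimes E_2^*).$$
\end{propn}

\begin{proof}
On $X\times\M$ consider the bundle
$${\mathcal G}:=p_{\M}^*\W(E_1)\otimes\U^*\otimes
p_X^*(K_X\otimes E_2^*).$$
By relative Serre duality and condition \eqref{van} for $E_2$, its
direct images on $\M$ vanish except for
$R^1p_{\M*}{\mathcal G}\cong\W(E_1)\otimes\W(E_2)^*$. Hence
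$$H^i(\M,\,\W(E_1)\otimes\W(E_2)^*)\cong
H^{i+1}(X\times\M,\,{\mathcal G}).$$
Its direct images on the curve $X$ are the sheaves
$\cR^b(E_1)\otimes E_2^*$, so there is an exact sequence
\begin{multline*}
0\lra H^1(X,\,\cR^i(E_1)\otimes E_2^*)\lra
H^{i+1}(X\times\M,\,{\mathcal G})\\
\lra H^0(X,\,\cR^{i+1}(E_1)\otimes E_2^*)\lra0 .
\end{multline*}
Since $i+1<m$, Theorem \ref{inv} applies to both outer terms. For $i=0$
they are $0$ and $H^0(X,E_1\otimes E_2^*)$. For $i=1$ they are
$H^1(X,E_1\otimes E_2^*)$ and $0$. For $i\ge2$ both vanish, as does
$H^i(X,E_1\otimes E_2^*)$.
\end{proof}

\begin{thm}\label{def}
Let $m\ge3$ and let $E$ satisfy \eqref{van}. There is a canonical
isomorphism
$$H^1(\M,\,\End\W(E))\cong H^1(X,\,\End E).$$
When $E$ is simple of rank $n_0$, these spaces have dimension
$n_0^2(g-1)+1$.
\end{thm}

\begin{proof}
This is the case $E_1=E_2=E$, $i=1$ of Proposition \ref{ext}. For simple
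$E$ we have $h^0(\End E)=1$ and $\chi(\End E)=n_0^2(1-g)$, which gives
the dimension.
\end{proof}

\begin{coro}
Let $E$ satisfy \eqref{van}. If $m\ge2$ and $E$ is simple, then $\W(E)$
is simple. If $m\ge4$, then $H^2(\M,\End\W(E))=0$.
\end{coro}

\begin{proof}
Use Proposition \ref{ext} with $i=0$ and $i=2$ respectively.
\end{proof}

\section{Families of Deformations}

The functoriality in Theorem \ref{inv} also shows that every first-order
deformation of $\W(E)$ is induced by one of $E$.

\begin{thm}\label{ks}
Let $m\ge3$ and let $E$ satisfy \eqref{van}. The infinitesimal
deformation map
$$H^1(X,\,\End E)\lra H^1(\M,\,\End\W(E))$$
induced by $E\mapsto\W(E)$ is bijective.
\end{thm}

\begin{proof}
Regard a first-order deformation of $E$ as an extension
$$0\lra E\lra\widetilde E\lra E\lra0 .$$
Then $\widetilde E$ satisfies \eqref{van}, and the induced deformation
of $\W(E)$ is the extension
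$$0\lra\W(E)\lra\W(\widetilde E)\lra\W(E)\lra0 .$$
Suppose that the latter splits. Apply the functor
$R^1p_{X*}(p_{\M}^*(-)\otimes\U^*\otimes p_X^*K_X)$ to a splitting. By
Theorem \ref{inv}, the result is a section of $\widetilde E\to E$. So
the linear map in the statement is injective, and by Theorem \ref{def}
its source and target have the same dimension.
\end{proof}

\begin{coro}
Let $m\ge3$, and let $n_0\ge1$ and $d_0$ be coprime integers satisfying
\eqref{deg}. As $E$ runs over the moduli space of stable bundles of rank
$n_0$ and degree $d_0$, the bundles $\W(E)$ are pairwise non-isomorphic
and form a family which is locally complete at every point.
\end{coro}

\begin{proof}
The first assertion follows from Theorem \ref{inv}. The second says that
the infinitesimal deformation map of the family is everywhere bijective,
which is Theorem \ref{ks}.
\end{proof}

This recovers \cite[Theorem 7.1]{bbn}. The global results and the
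Torelli theorem of \cite[\S7]{bbn} are deduced there from that
statement, and we have nothing to add to their proofs.

\end{document}
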